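# A short proof of equilibrium existence in two-stage facility location with atomic clients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krogmann, Lenzner, Skopalik, Uetz and Vos proved that every two-stage facility location game with unweighted atomic clients has a pure subgame perfect equilibrium. We give a self-contained half-page proof. Take the most balanced outcome over all placements. After a deviation, rebalance the clients, breaking ties in favor of their old facilities. The resulting equilibrium is even stable against coalitions of facilities. In an independent supplement, we give one fixed, polynomial-time client rule under which every sequence of improving facility moves terminates.

## 1. The game and the theorem

We use the model of [1]. There is a finite directed graph $(V,E)$ whose $n$ vertices are clients of weight 1, and a set $F$ of $k\ge1$ facilities. A facility at vertex $u$ can serve the clients in
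$$A(u)=\{u\}\cup\{v:(v,u)\in E\}.$$

First, each facility $g$ chooses a location $s_g$ from a nonempty set $U(g)\subseteq V$. We call $s=(s_g)_{g\in F}$ a *placement*. Then each *covered* client, meaning each client in $\bigcup_g A(s_g)$, chooses a facility that can serve her, possibly at random. The *load* of a facility is its number of clients. A facility maximizes its expected load. A client minimizes the expected load of the facility she visits, herself included.

An *assignment for $s$* is a pure strategy profile of the clients. Equivalently, it is a partition $X=(X_g)_{g\in F}$ of the covered clients into possibly empty sets $X_g\subseteq A(s_g)$. A client in $X_h$ pays $|X_h|$, and would pay $|X_g|+1$ after switching to $g\neq h$. The cost of a randomized deviation is an average of such costs. So $X$ is a *client equilibrium*, also against randomized deviations, exactly when
$$|X_h|\le |X_g|+1\qquad\text{whenever } X_h\cap A(s_g)\ne\varnothing .$$

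A *client rule* $\sigma$ specifies an assignment $\sigma(t)$ for every placement $t$. Under $\sigma$, a placement $t\ne s$ is a *profitable deviation* from $s$ if every facility that moves, meaning every $f$ with $t_f\ne s_f$, has strictly larger load in $\sigma(t)$ than in $\sigma(s)$. The pair $(s,\sigma)$ is a pure *subgame perfect equilibrium* (SPE) if

1. $\sigma(t)$ is a client equilibrium for every placement $t$, and
2. there is no profitable deviation from $s$ in which a single facility moves.

**Theorem 1.** *Every instance has a pure SPE $(s,\sigma)$. It can be chosen so that there is no profitable deviation from $s$, however many facilities move.*

## 2. Previous work and what is new

The first sentence of Theorem 1 is the main result of Krogmann, Lenzner, Skopalik, Uetz and Vos [1, Theorem 3]. It followed an existence theorem of Krogmann, Lenzner, Molitor and Skopalik [2] for load-balancing clients who may split their weight. In that model the equilibrium loads at each placement are unique. With atomic clients they are not, and the difficulty is to select the client equilibria suitably.

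The proof in [1] is the only one I know of. It has five stages:

1. Decompose each placement into a hierarchy of minimum neighborhood sets.
2. Round the average loads in this hierarchy by an augmenting-path algorithm.
3. Select among the rounded assignments according to an ordering of the facilities.
4. Prove that an improving move lexicographically increases the sorted load vector, by a case analysis along paths in a reassignment graph.
5. Iterate, choosing a new ordering and a new client rule after every move.

**The new contribution is the proof in Section 3.** It uses no decomposition, rounding, paths, facility ordering or dynamics, and it invokes no outside result. The key idea is to break ties by agreement with one globally optimal assignment. The old and new assignments can then be cut at a load threshold and pasted together. Stability against coalitions, which is not proved in [1], needs no further argument.

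The proof in [1] also yields a local search algorithm with polynomial time per step. Section 4 recovers this in a stronger form and is not needed for Theorem 1.

Some ingredients are standard. Our function $\Phi$ is a numerical encoding of the sorted load vector, which is the potential in [1, 2] and is familiar from selfish load balancing [3]. Exponential potentials for load balancing appear in [4]. The link between lexicographic potentials and coalitional stability is developed in [5].

## 3. Proof of Theorem 1

Put $q=1/(k+1)$. For an assignment $Y$, let
$$\Phi(Y)=\sum_{g\in F}q^{|Y_g|}.$$
Moving one client from $h$ to $g\ne h$ changes $\Phi$ by
$$(1-q)\left(q^{|Y_h|-1}-q^{|Y_g|}\right).\tag{1}$$
This is at most $0$ if $|Y_h|>|Y_g|$, and negative if $|Y_h|>|Y_g|+1$.

**Construction.** Choose a placement $s$ and an assignment $X$ for $s$ that minimize $\Phi(X)$ over all such pairs. For each placement $t$, let $\sigma(t)$ be an assignment $Y$ for $t$ that minimizes $\Phi$ and, subject to this, maximizes the *agreement* $\sum_g|Y_g\cap X_g|$. Then $\sigma(s)=X$, and by (1) every $\sigma(t)$ is a client equilibrium.

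**Cut.** Suppose that $t$ is a profitable deviation from $s$, and put $Y=\sigma(t)$. Among the facilities that move, let $f$ have the smallest old load $a=|X_f|$. Define
$$R=\{g\in F:|Y_g|>a\}.$$
Every facility that moves lies in $R$. Hence $X_g\subseteq A(t_g)$ for all $g\notin R$.

We claim that $Y_h\cap X_g=\varnothing$ whenever $h\in R$ and $g\notin R$. Otherwise, modify $Y$ by moving a client of $Y_h\cap X_g$ from $h$ back to $g$. Since $|Y_h|>a\ge|Y_g|$, this does not increase $\Phi$, by (1). It does increase the agreement, contradicting the choice of $Y$.

**Paste.** The sets $Y_g$ for $g\in R$ and $X_g$ for $g\notin R$ are therefore pairwise disjoint, and each lies in the corresponding $A(t_g)$. Extend them to an assignment $Z$ for $t$ by sending each remaining covered client to any facility that can serve her. Adding clients only lowers $\Phi$, so
$$\Phi(Z)\;\le\; kq^{a+1}+\sum_{g\notin R}q^{|X_g|}\;<\;q^{a}+\sum_{g\notin R}q^{|X_g|}\;\le\;\Phi(X).$$
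The last inequality holds because $f\in R$ and $|X_f|=a$. This contradicts the choice of $(s,X)$. $\blacksquare$

*Remark.* Ties cannot be broken arbitrarily. Take two unrestricted facilities on three mutually adjacent vertices, so that every 2–1 split of the clients minimizes $\Phi$. Give the first facility two clients when the locations coincide, and give the second facility two clients otherwise. Then the facility with one client always has a profitable move.

## 4. Supplement: one client rule that makes the dynamics converge

The algorithm of [1] changes the client rule after each facility move. A variant of the pasting argument shows that one fixed rule suffices.

This also holds when facilities serve at different speeds. Let each facility $g$ have a nondecreasing waiting-time function $c_g:\{1,\dots,n+1\}\to\mathbb Q$, and let each client in $X_g$ pay $c_g(|X_g|)$. Facilities still maximize their loads. The game of Section 1 is the case $c_g(j)=j$.

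**Theorem 2.** *There is a client rule $\sigma$ such that each $\sigma(t)$ is a client equilibrium computable in polynomial time, and every sequence of successive profitable deviations under $\sigma$ is finite.*

We use the standard description of load balancing as a matching of clients to slots, together with shifts along paths; see [6]. For $c_g(j)=j$, the rule is essentially the prioritized egalitarian rule of Babaioff, Ezra and Feige [7], with clients in the role of goods. The only outside result used is that a maximum-weight matching in a bipartite graph with rational weights can be found in polynomial time [8, Chapter 17].

*Proof.* Number the facilities. A *slot* is a pair $(g,j)$ with $g\in F$ and $1\le j\le n+1$. Sort the slots in increasing lexicographic order of $(c_g(j),j,g)$. If $(g,j)$ is the $i$-th slot, give it the value $p_g(j)=2^{-i}$. The values are distinct, each exceeds the sum of all smaller ones, and $p_g(j)$ is strictly decreasing in $j$.

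An assignment $Y$ *fills* the slots $(g,j)$ with $j\le |Y_g|$. Let $W(Y)$ be the total value of these slots, and let $\sigma(t)$ maximize $W$ among the assignments for $t$.

**Client equilibrium.** If a client in $Y_h$ gains by switching to $g$, then $c_g(|Y_g|+1)<c_h(|Y_h|)$. Hence $p_g(|Y_g|+1)>p_h(|Y_h|)$, and the switch increases $W$. This is impossible for $Y=\sigma(t)$.

**Computation.** Join each client in $A(t_g)$ to each slot $(g,j)$ by an edge of weight $p_g(j)$. These weights have $O(kn)$ bits. Every assignment $Y$ gives a matching of weight $W(Y)$. Conversely, a maximum-weight matching matches every covered client, since each facility always has a free slot. It also uses an initial segment of each facility's slots, since $p_g$ is strictly decreasing. So it gives an assignment that maximizes $W$, which we take as $\sigma(t)$.

**Termination.** Let $t$ be a profitable deviation from any placement $s$, and put $X=\sigma(s)$ and $Y=\sigma(t)$. There are finitely many placements, so it suffices to prove $W(Y)>W(X)$. Let $K$ be the set of facilities that move, and put
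$$\theta=\max_{f\in K}p_f(|X_f|+1).$$
Draw an arc $h\to g$ whenever $Y_h\cap A(t_g)\neq\varnothing$. Let $R\supseteq K$ be the set of facilities reachable from $K$. We claim that
$$p_g(|Y_g|+1)<\theta\qquad\text{for all } g\in R.\tag{2}$$

For $g\in K$, this follows from $|Y_g|>|X_g|$. For $g\in R\setminus K$, take a simple path from some $f\in K$ to $g$, and shift one client of $Y$ along each arc. This changes $W$ by $p_g(|Y_g|+1)-p_f(|Y_f|)$. Since $Y$ is optimal and the values are distinct,
$$p_g(|Y_g|+1)<p_f(|Y_f|)\le p_f(|X_f|+1)\le\theta .$$
This proves (2).

A facility $g\notin R$ has not moved, so $X_g\subseteq A(t_g)$. No arc leaves $R$, so $X_g$ is disjoint from every $Y_h$ with $h\in R$. As in Section 3, there is therefore an assignment $Z$ for $t$ with $Z_g\supseteq Y_g$ for $g\in R$ and $Z_g\supseteq X_g$ for $g\notin R$.

The slot of value $\theta$ is filled by $Z$ but not by $X$. Any slot filled by $X$ but not by $Z$ belongs to a facility in $R$ and is not filled by $Y$, so by (2) its value is less than $\theta$. The values less than $\theta$ sum to less than $\theta$. Hence $W(Y)\ge W(Z)>W(X)$. $\blacksquare$

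Under this rule, improving moves by single facilities lead from any placement to a pure SPE. Each step takes polynomial time, since there are at most $kn$ moves to test. As in [1], no polynomial bound on the number of steps is claimed.
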